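# The critical length of three-dimensional anisotropic bootstrap percolation for every singly exponential threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $r$-neighbour bootstrap percolation on $[L]^3$, where the neighbourhood of a site consists of the $a$, $b$ and $c$ nearest sites in the directions $\pm e_1$, $\pm e_2$ and $\pm e_3$, with $a\le b\le c$. The critical length is singly exponential when $c<r\le b+c$. We determine its logarithm up to a constant factor for all such $(a,b,c,r)$. This was known for $r=c+1$ and for $c\ge a+b$, and had been announced for most cases with $r=c+2$. The answer confirms some of Blanquicett's conjectures for the remaining cases and disproves the others.

## 1. Introduction

Fix positive integers $a\le b\le c$ and $r$, and write $(a_1,a_2,a_3)=(a,b,c)$. The *neighbours* of $v\in\mathbb Z^3$ are the sites $v\pm je_i$ with $1\le j\le a_i$. Let $A$ contain each site of $\mathbb Z^3$ independently with probability $p$. The sites of $A$ are infected, and a site with at least $r$ infected neighbours becomes infected for ever. A box $R$ is *internally filled* if $A\cap R$ eventually infects all of $R$. The *critical length* is
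$$L_c=\min\{L:\ \mathbb P([L]^3\text{ is internally filled})\ge 1/2\}.$$
All asymptotics are as $p\to0$, and $\ell=\log(1/p)$.

The model is critical when $c<r\le a+b+c$. For $b+c<r\le a+b+c$, the order of $\log\log L_c$ was found by van Enter and Fey [7] and Blanquicett [4]. We treat the rest of the critical range, so **throughout, $c<r\le b+c$.** Put
$$s=r-c,\qquad m=r-a-b,\qquad q=\min(s,a),\qquad u=s-q .$$
Let $k$ be the largest integer with $k(k+1)/2\le q$, and put
$$\alpha=\frac{kq-\binom k2}{k+1},\qquad \beta=u+\alpha .$$
For $q=1,\dots,6$ we get $\alpha=\frac12,1,\frac53,\frac73,3,\frac{15}4$.

### 1.1. Previous results

Blanquicett [2] determined the order of $\log L_c$ for $r=c+1$, extending the result of Aizenman and Lebowitz [1] for $a=b=c=1$. He stated that the same proofs handle $r=c+2\le a+c$ unless $c=a+b-1$; see [2, §6] and [3]. In [3, Theorem 1.1] he settled all $r$ when $c\ge a+b$.

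For $c<a+b$ and $r\le a+c$, he gave upper bounds on $\log L_c$ of the following orders, and predicted that they are tight [3, Proposition 1.2]:
$$
\begin{array}{ll}
p^{-\alpha}\ \ (a=b=c), & p^{-\alpha}\ell^{k/(k+1)}\ \ (a<b=c),\\[2pt]
p^{-\alpha}\ell^{(k+2)/(k+1)}\ \ (b<c,\ m\le0),\quad & p^{-\max(\alpha,m)}\ell^2\ \ (m\ge1).
\end{array}\tag{1.1}
$$
For $c<a+b$ and $r>a+c$, he conjectured the order $p^{-\beta}$ if $b=c$ and $p^{-m}$ if $b<c$ [3, Conjecture 1.3].

The exponent $\alpha$ comes from a supercritical planar process. Blanquicett, Gravner, Sivakoff and Wilson [5] proved matching lower bounds for that planar problem. To my knowledge, no matching three-dimensional lower bound was known for any model with $c<a+b$ and $c+3\le r\le b+c$.

### 1.2. The result

**Theorem 1.** *For all $a\le b\le c$ and $c<r\le b+c$,*
$$
\log L_c=\begin{cases}
\Theta(p^{-s}\ell^2)&\text{if } c>a+b,\\
\Theta(p^{-s})&\text{if } c=a+b,\\
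\Theta(p^{-m}\ell^2)&\text{if } c<a+b\text{ and } m\ge\beta,\\
\Theta(p^{-\beta}\ell^{\theta})&\text{if } c<a+b\text{ and } m<\beta,
\end{cases}
$$
*where $\theta$ is given by the following table.*

| Case | Condition | $\theta$ | $\psi_1$ | $\psi_2$ |
|---|---|---|---|---|
| I | $a=b=c$ | $0$ | $1$ | $1$ |
| II | $a<b=c$ and $r\le a+c$ | $1/(k+1)$ | $\ell$ | $1$ |
| III | $b<c$ and $r\le a+c$ | $(k+2)/(k+1)$ | $\ell$ | $\ell$ |
| IV | $b=c$ and $r>a+c$ | $0$ | $p^{-u}$ | $1$ |
| V | $b<c$ and $r>a+c$ | $(k+3)/(k+1)$ | $p^{-u}\ell^2$ | $\ell$ |

The last two columns are used in the proof. Informally, $\psi_i$ is the cost of adding one layer in direction $e_i$ to a growing droplet.

The new part of Theorem 1 is the range $c<a+b$, beyond the cases with $r\le c+2$ listed above. Our proof covers the known cases too. Together with [4, 7], the theorem completes the determination of the coarse threshold for all critical three-dimensional models of this type. It settles the earlier predictions as follows.

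* The bounds (1.1) are **not tight** when $a<b=c$ and $s\ge3$, or when $1\le m<\alpha$. They are tight otherwise. For example, $(a,b,c,r)=(3,4,4,7)$ gives $p^{-5/3}\ell^{1/3}$, and $(3,3,4,7)$ gives $p^{-5/3}\ell^{4/3}$.
* Conjecture 1.3 of [3] is **true** for $b=c$ and **false** whenever $b<c$. In the latter case even the power of $p$ differs if $\alpha>c-b$. For example, $(3,4,5,9)$ gives $p^{-8/3}\ell^{5/3}$ instead of $p^{-2}$.
* For $a\ge2$, $c=a+b-1$ and $r=c+2$ the order is $p^{-1}\ell^2$, as conjectured in [4].

### 1.3. Method

The upper bounds use the staircase nucleus of [3], with new droplet shapes. The lower bounds use the intermediate-scale argument of [1], and the idea of Cerf and Cirillo [6] of decoupling slabs by giving them free help from outside. There are three further ingredients.

1. A sharp estimate for the probability that infection penetrates a slab (Section 4). Many infected lines may form on a face, and they interact. We encode their interaction in a bounded multigraph.
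2. A system of almost impenetrable walls, needed when $r>a+c$ (Section 5).
3. A blocking argument for columns (Section 6). It tracks the area of a projection, as the beams process of [2] does, but works even when almost all columns are easy to infect. The blocking structures are in the spirit of polluted bootstrap percolation [8].

The only external result used is Harris's inequality [9]: under a product measure, increasing events are positively correlated, and so are decreasing events.

### 1.4. Notation

The letter $C$ denotes positive constants that depend only on $a,b,c,r$ and may change from line to line. They never depend on the small constant $\varepsilon$ used later. We always take $p$ sufficiently small. "With high probability" means with probability $1-o(1)$.

Since $k(k+1)/2\le q\le k(k+3)/2$ and $s-\beta=(q+\binom k2)/(k+1)$, we have
$$k-1<s-\beta\le k,\qquad \sum_{\beta<i\le s}(i-\beta)=\alpha,\qquad \tfrac12\le\alpha\le\beta\le s-\tfrac12 .\tag{1.2}$$
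The sum is over integers and has $k$ terms. Also $s\le b$, so $r\ge 2s\ge2\beta+1$. Note that $m-s=c-a-b$. We have $u>0$ exactly when $r>a+c$, and then $u=r-a-c$ and $m=u+c-b$.

Define
$$
\Psi=p^{-\beta}\ell^\theta,\qquad
\Xi=\begin{cases}0& m\le0,\\ p^{-m}\ell^2&1\le m<s,\\ p^{-s}&m=s,\\ p^{-s}\ell^2&m>s.\end{cases}
$$
As $\theta\le2$ and $\beta<s$, Theorem 1 says exactly that $\log L_c=\Theta(\Psi+\Xi)$.

Finally, put $x_*=\Psi/\psi_1$ and $y_*=\Psi/\psi_2$. In every row of the table, $x_*p^\alpha$ and $y_*p^\beta$ are powers of $\ell$, and
$$x_*\le y_*,\qquad y_*p^\beta\ge1,\qquad x_*y_*^k\,p^{\alpha+k\beta}=\psi_2.\tag{1.3}$$

## 2. The upper bound

Let $F(x,y,z)$ be the probability that $[x]\times[y]\times[z]$ is internally filled. A *run of $i$* is a set of $i$ consecutive sites of $A$ on an axis-parallel line. We repeatedly use the following observation.

> Suppose that every site of a segment parallel to $e_j$ has at least $r-i$ infected neighbours off the segment, where $i\le a_j$. If $i\le 0$, or if the segment contains a run of $i$, then the whole segment becomes infected.

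Let $\rho_i(n)$ be the probability that a segment of $n$ sites contains a run of $i$, with $\rho_i=1$ for $i\le0$. For $1\le i\le c\le n$,
$$\rho_i(n)\ge1-e^{-np^i/C}\qquad\text{and}\qquad \rho_i(n)\ge \min(1,np^i)/C.$$
Let $f(t)=-\log(1-e^{-t})$. For fixed $j\ge1$, the function $f(t^j/C)$ is decreasing and integrable on $(0,\infty)$, so
$$\sum_{n\ge1}f\big((n/N)^j/C\big)=O(N).\tag{2.1}$$
Put
$$\Lambda(x,y)=x\prod_{i=u+1}^s\min(1,yp^i).$$
By (1.2) and (1.3), $\Lambda(x_*,y_*)=\psi_2$.

**Lemma 2.1.** *Let $x,y,z\ge c$.*

(a) $F(c,y,z)\ge p^{c^2(y+z)}$.

(b) $F(x,y,z+1)\ge F(x,y,z)\,(1-e^{-\Lambda(x,y)/C})\,\rho_u(y)^x$.

(c) $F(x,y+1,z)\ge F(x,y,z)\,p^{ac}\rho_m(z)^x$.

(d) $F(x+1,y,z)\ge F(x,y,z)\,p^{cw}\rho_u(w)^z\rho_m(z)^y$ *whenever* $b\le w\le y$.

(e) *If $b=c$ and $u>0$, then* $F(x+1,y,y)\ge F(x,y,y)\exp(-Cp^{-u})$.

*Proof.* (a) In each of the $c$ planes orthogonal to $e_1$, require $[b]\times[z]$ and $[y]\times[c]$ to lie in $A$. The other sites are then infected in lexicographic order, since $r\le b+c$.

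In (b)–(e) we fill one new layer next to an infected box, and combine the requirements by Harris's inequality.

(b) The layer consists of $x$ segments parallel to $e_2$. If $q$ consecutive segments contain runs of $s,s-1,\dots,u+1$ respectively, they fill in turn. There are $\lfloor x/q\rfloor$ disjoint groups of $q$ segments, so some group has this property with probability at least $1-e^{-\Lambda(x,y)/C}$. The rest of the layer then fills if every segment contains a run of $u$.

(c) Require $a$ consecutive segments parallel to $e_3$ to begin with a run of $c\ge r-b$. They fill, and each further segment needs only a run of $m$.

(d) Require $[w]\times[c]$ to lie in $A$. It grows to $[w]\times[z]$ if each row of length $w$ contains a run of $u$. It then fills the layer if each segment parallel to $e_3$ contains a run of $m$.

(e) Start with a $c\times c$ square in $A$ and add rows and columns alternately. Each needs a run of $u$. The probability is at least $p^{c^2}\prod_{n\ge c}\rho_u(n)^2$, and (2.1) applies. ∎

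Put $\Phi=\Psi+\Xi$ and $\bar n=\lceil p^{-3r}\rceil$. Let $\bar y=\lceil C_0\ell p^{-u}\rceil$ if $u>0$, and $\bar y=b$ otherwise. Let $\bar z=\lceil C_0\ell p^{-m}\rceil$ if $m>0$, and $\bar z=c$ otherwise. Choose $C_0$ so that $\rho_u(\bar y),\rho_m(\bar z)\ge1-p^{7r}$. A product of $O(\bar n^2)$ factors $\rho_u(y)$ with $y\ge\bar y$, or $\rho_m(z)$ with $z\ge\bar z$, is then $1-o(1)$. We omit such factors below.

**Lemma 2.2.** *There are $x,y\in[c,\bar n]$ with $F(x,y,\bar n)\ge e^{-C\Phi}$.*

*Proof.* The *cost* of a factor means minus its logarithm.

*Case $b<c<a+b$.* Take $x=\lceil C_1x_*\rceil$ and $y=\lceil y_*\rceil$, with $C_1$ large. By (a), and (d) with $w=\bar y$,
$$-\log F(x,y,\bar z)=O(y\ell+\bar z\ell+x\bar y\ell)=O(\Phi),$$
because $\bar y\ell=O(\psi_1)$. Since $\Lambda(x,y)\ge C_1\ell$, part (b) extends the box to length $\bar n$ at total cost $o(1)$.

*Case $b=c$.* Take $x=\lceil x_*\rceil$. We first find $n_0\in[\bar y,\bar n]$ with $F(x,n_0,n_0)\ge e^{-C\Psi}$.

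* In Case II take $n_0=c$, and require the whole box to lie in $A$.
* In Case IV take $n_0=\bar y$, and use (a) and (e).
* In Case I take $n_0=x$. Here (b) applies in all three directions, and $\Lambda(n,n)\ge(n/y_*)^{q+1}$ for $n\le y_*$. By (2.1), growing a cube from side $c$ to side $x$ costs $O(y_*)=O(\Psi)$.

Now apply (b) alternately in directions $e_2$ and $e_3$, which is possible as $b=c$. Since $\Lambda(x_*,y_*)=1$ and $y_*p^s\le p^{1/3}$, we have
$$\Lambda(x,ty_*)\ge\min(t^q,\ t,\ p^{-1/3})\qquad(t>0).$$
By (2.1), reaching $[x]\times[\bar n]^2$ costs $O(y_*)+2\bar nf(p^{-1/3}/C)=O(\Psi)$.

*Case $c=a+b$.* Here $m=s$. Take $x=\lceil p^{-1/2}\rceil$, $n_0=\lceil p^{-s+3/4}\rceil$ and $y=\lceil p^{-s+1/4}\rceil$. For $n_0\le n\le y$ we have $n\ge\bar y$ and $\Lambda(x,n)=xnp^s$.

Starting with $[x]\times[n_0]\times[c]\subset A$ and using (b), we reach sides $(x,n_0,xn_0)$ at cost $O(xn_0\ell)=o(p^{-s})$. By (b) and (c), passing from $(x,n,xn)$ to $(x,n+1,x(n+1))$ costs at most $C\ell+2xf(xnp^s/C)$. By (2.1), the sum over $n<y$ is $O(p^{-s})$. Finally $\Lambda(x,y)\ge p^{-1/4}$, so (b) extends the box to length $\bar n$ at cost $o(1)$.

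*Case $c>a+b$.* For $y=\lceil C_1\ell p^{-s}\rceil$ with $C_1$ large, we have $F(c,y,\bar n)\ge p^{c^2y}\rho_s(y)^{c\bar n}\ge e^{-C\Xi}$. ∎

**Proposition 2.3.** $\log L_c=O(\Psi+\Xi)$.

*Proof.* Let $L=\lceil e^{C_2\Phi}\rceil$ with $C_2$ large. Note that $p^{-u}\ell^2\le\Phi\le p^{-r}$. With high probability the following hold in $[L]^3$.

1. Every axis-parallel segment of $\bar n$ sites contains a run of $c$.
2. Some translate of the box in Lemma 2.2 is internally filled.
3. Every plane $\{t\}\times[L]^2$ contains a $\bar y\times\bar n$ rectangle whose first $c$ rows of length $\bar y$ lie in $A$, and all of whose rows contain a run of $u$.

The first statement follows from a union bound. For the other two, consider disjoint translates, each of which succeeds with probability at least $e^{-C\Phi}$.

By 1, an infected $b\times\bar n$ rectangle in a plane $\{t\}\times[L]^2$ fills that plane. It spreads first in the directions $\pm e_2$, as $r-b\le c$, and then in the directions $\pm e_3$, as $s\le b$. So by 2, some $a$ consecutive planes fill. In a plane adjacent to $a$ consecutive full planes, the rectangle given by 3 fills, and hence so does the plane. Thus $[L]^3$ fills. ∎

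## 3. Preliminaries for the lower bounds

Two sites are *close* if their $\ell^\infty$-distance is at most $2c$. For sets of sites, the words *connected* and *component* refer to this relation. The *$i$-range* of a finite set $S$ is the smallest interval containing its $i$-th coordinates, and $\operatorname{ext}_i(S)$ is the difference of its endpoints. A connected set has a site with $i$-th coordinate in any interval of $2c$ integers contained in its $i$-range.

Let $\Sigma\subset\mathbb Z^3$. A finite ordered set $S\subset\Sigma$ is *$\Sigma$-supported* if every $v\in S$ has at least $r$ neighbours each of which lies in $A$, lies outside $\Sigma$, or precedes $v$ in $S$. When $\Sigma=\mathbb Z^3$ we say *supported*. The following facts are immediate.

* The sites of $[L]^3\setminus A$ that become infected, in order of infection, form a supported set.
* Initial segments, and unions of components, of a $\Sigma$-supported set are $\Sigma$-supported.
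* If $S$ is $\Sigma$-supported and $\Sigma'\subset\Sigma$, then $S\cap\Sigma'$ is $\Sigma'$-supported.

**Lemma 3.1.** *Let $S$ be $\Sigma$-supported. Let $B=I_1\times I_2\times I_3\subset\Sigma$ meet $S$, where each $I_i$ is $\mathbb Z$ or an interval of at least $2c$ integers. Then the first site of $S$ in $B$ has at least $r-\sum_{i:I_i\ne\mathbb Z}a_i$ neighbours in $A\cap B$.*

*Proof.* A point of an interval of at least $a_i+1$ integers is within distance $a_i$ of at most $a_i$ integers outside the interval. ∎

For any sets $H$ and $B$, with $H$ finite, and any $j\ge1$, Harris's inequality gives
$$\mathbb P(\text{some site of }H\text{ has at least }j\text{ neighbours in }A\cap B)\le1-e^{-C|H|p^j}\le C|H|p^j.\tag{3.1}$$

**Lemma 3.2.** *Let $t_1,t_2,t_3\in[4c,\infty]$. If all components of a set satisfy $\operatorname{ext}_j<t_j$, then after adding one site they all satisfy $\operatorname{ext}_j\le3t_j$.*

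*Consequently, suppose a $\Sigma$-supported set has a component with $\operatorname{ext}_i\ge t_i$ for some $i$. Then it has a connected $\Sigma$-supported subset with $\operatorname{ext}_j\le 3t_j$ for all $j$, and $\operatorname{ext}_j\ge t_j$ for some $j$.*

*Proof.* Every component that is merged contains a site close to the new site. So the new extent is at most $2t_j+4c\le3t_j$. For the second statement, take the shortest initial segment in which some component reaches one of the thresholds. ∎

Let $\mathcal E_L$ be the event that $[L]^3$ contains a supported set whose intersection with some line parallel to $e_3$ has a component with $\operatorname{ext}_3\ge p^{-s-1/2}$. The next lemma is a standard renormalisation (compare [10]). It avoids any assumption that the filling probability is monotone in $L$.

**Lemma 3.3.** *Let $\Phi'\ge p^{-1/2}$ and let $\zeta>0$ be a constant. If $\mathbb P(\mathcal E_L)\le L^3e^{-\zeta\Phi'}$ for all $L$ and all small $p$, then $\log L_c=\Omega(\Phi')$.*

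*Proof.* Let $L=\lfloor e^{\zeta\Phi'/4}\rfloor$, so that $\mathbb P(\mathcal E_L)\to0$. Suppose that $L_c\le\sqrt L$ for arbitrarily small $p$. Clearly $L_c\ge c$ for small $p$. Put $N=\lfloor L/L_c\rfloor$ and tile $[NL_c]^3$ by blocks of side $L_c$. They are internally filled independently, each with probability at least $1/2$. As $r\le b+c$, a block fills once it is adjacent to a full block in a direction $\pm e_2$ and to one in a direction $\pm e_3$.

Consider an $N\times N$ layer of blocks orthogonal to $e_1$, and let $j=\lceil4\log_2N\rceil$. A given $j\times j$ square of blocks fills by itself with probability at least $\frac12\prod_{i\ge1}(1-2^{-i})^2>0$, and there are $\lfloor N/j\rfloor^2$ disjoint such squares. With probability at least $1-2N^{-2}$, every $j$ consecutive blocks in a row or column include a full one. So the layer fills with probability $1-o(1/N)$, and $[NL_c]^3$ fills with high probability.

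Since $2c\ge s+1$, with high probability a fixed segment of $\lceil2p^{-s-1/2}\rceil$ sites parallel to $e_3$ contains no run of $2c$. Its sites outside $A$ then form a connected set of extent at least $p^{-s-1/2}$. Hence $\mathcal E_L$ holds with high probability, a contradiction. ∎

## 4. Penetrating a slab

Let $K$ be a large even constant. An *$i$-slab* is a set $\Sigma=\{v:t<v_i\le t+K\}$. Its *core* consists of its middle $2c$ layers. An *$i$-plate* $Q$ with sides $n,n'$ is obtained from $\Sigma$ by restricting the other two coordinates to intervals of $n$ and $n'$ integers. The plate is *breached* if some $\Sigma$-supported subset of $Q$ meets the core. This event depends only on $A\cap\Sigma$.

**Proposition 4.1.** *There is $\delta\in(0,1/4)$ such that the following holds for every sufficiently large fixed $K$. If $Q$ is an $i$-plate with sides $n\le n'$, where $n\le p^{-\alpha-\delta}$ and $n'\le p^{-\beta-\delta}$, then*
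$$\mathbb P(Q\text{ is breached})\le1-e^{-C(\lambda+p^\delta)},\qquad
\lambda=\begin{cases}n\,(n')^k\,p^{\alpha+k\beta}&\text{if }a_i=c,\\0&\text{if }a_i<c.\end{cases}$$
*Here $C$ may depend on $K$.*

Put $d=r-a_i\ge s$, $\gamma=d-\beta>0$ and $\kappa=\lceil\gamma\rceil$. If $d=s$, then $\kappa=k$. For a connected loopless multigraph $G$ with $e\ge1$ edges and $\nu$ vertices, define
$$\sigma(G)=de-\sum_{x\in V(G)}\binom{\deg x}2,\qquad \Delta(G)=\sigma(G)-\alpha-\beta(\nu-1).$$

**Lemma 4.2.** *There is a constant $M$ with the following property. Suppose $G$ has maximum degree at most $\kappa$, and has either a vertex of degree $\kappa$ or at least $M$ edges. Then $\Delta(G)>0$, unless $d=s$ and $G$ is the star with $k$ edges, in which case $\Delta(G)=0$.*

*Proof.* Since $d=\gamma+\beta$ and the degrees sum to $2e$,
$$
\begin{aligned}
\Delta(G)&=\tfrac12\sum_x(\deg x)(\gamma+1-\deg x)+\beta(e-\nu+1)-\alpha\\
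&\ge(\gamma+1-\kappa)e+\beta(e-\nu+1)-\alpha .
\end{aligned}
$$
Here $\gamma+1-\kappa>0$ and $e-\nu+1\ge0$. So $\Delta(G)>0$ if $e\ge M$ and $M$ is large. As $\beta\ge\alpha$, we also have $\Delta(G)>0$ if $G$ is not a tree.

A tree with a vertex of degree $\kappa$ is obtained from the star with $\kappa$ edges by attaching leaves one at a time. For the star,
$$\Delta=\sum_{j=0}^{\kappa-1}(\gamma-j)-\alpha=\sum_{\beta<j\le d}(j-\beta)-\alpha .$$
By (1.2), this is zero if $d=s$ and positive if $d>s$. Attaching a leaf to a vertex of current degree $j\le\kappa-1$ increases $\Delta$ by $\gamma-j>0$. ∎

*Proof of Proposition 4.1.* Let $K\ge4c(M+r+2)$. In this proof we relabel the coordinates. The third coordinate is the *height* in $\Sigma$, running from $1$ to $K$. The first and second are *horizontal*, and correspond to the sides $n$ and $n'$.

**Witnesses.** Let $\mathcal G$ be the finite family of connected bipartite multigraphs that have at most $4M$ edges and satisfy the hypotheses of Lemma 4.2. A *witness* is a subset of $\Sigma$, lying within distance $c$ of $Q$, of one of two kinds.

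* It consists of $r$ neighbours of one site of $Q$.
* For some $G\in\mathcal G$ with parts of sizes $\nu_1,\nu_2\ge1$, it has exactly $\sigma(G)$ sites, and for $j=1,2$ its $j$-th coordinates are covered by $\nu_j$ intervals of $(4M+3)c$ integers.

Witnesses are nonempty, since $\sigma(G)>0$ by Lemma 4.2. Give a witness $W$ the weight $p^{|W|}$.

The first kind has total weight at most $Cnn'p^r\le Cp^{1-2\delta}$. The witnesses belonging to $G$ have total weight at most
$$Cn^{\nu_1}(n')^{\nu_2}p^{\sigma(G)}\le Cn(n')^{\nu-1}p^{\sigma(G)}\le Cp^{\Delta(G)-\nu\delta}.$$
For the exceptional star in Lemma 4.2, the middle expression is $C\lambda$. For all other $G\in\mathcal G$, the last expression is at most $Cp^\delta$ if $\delta$ is small enough.

By Harris's inequality, $A$ contains no witness with probability at least $\prod_W(1-p^{|W|})\ge e^{-C(\lambda+p^\delta)}$. It remains to show that a breach forces $A$ to contain a witness. So let $S\subset Q$ be $\Sigma$-supported and meet the core, and assume that $A$ contains no witness of the first kind.

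**Step 1: reduction to one side.** Delete all sites of $S$ after its first core site $v^*$. No site below the core is a neighbour of a site above it, and $v^*$ does not have neighbours both below and above the core. Deleting one side, and reflecting if necessary, we may assume that $S\setminus\{v^*\}$ lies below the core.

Let $N^+(v)$ be the set of neighbours of $v$ whose height is at least that of $v$. For $v\in S$ we have $N^+(v)\subset\Sigma$. So at least $d$ sites of $N^+(v)$ lie in $A$ or precede $v$.

**Step 2: seeds.** Let $\Gamma(w)$ be the union of the two horizontal axis-parallel lines through $w$ and the vertical ray $\{(w_1,w_2,t):t\le w_3+c\}$. It contains $w$ and all its neighbours. We claim that if $v\notin\Gamma(w)$, then
$$|N^+(v)\cap\Gamma(w)|\le\mathbf 1\{|v_1-w_1|\le c\}+\mathbf 1\{|v_2-w_2|\le c\}.\tag{4.1}$$
If $v$ lies on the vertical line through $w$, it lies above the ray, and the left side is $0$. Otherwise $v$ and $w$ differ in at least two coordinates. The intersection is then empty unless they differ in exactly two. In that case each of its points is obtained from $v$ by replacing one of these two coordinates $v_j$ by $w_j$, where $|v_j-w_j|\le c$. If $j\in\{1,2\}$, charge the point to the $j$-th indicator. If $j=3$, charge it to the horizontal coordinate in which $v$ and $w$ agree. This proves (4.1).

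Go through $S$ in order, and call $v$ a *seed* if $v\notin\Gamma(w)$ for every earlier seed $w$. Every site of $S$ lies in $\Gamma(w)$ for some seed $w$ that does not come after it. For a seed $v$, let
$$W_v=\big(A\cap N^+(v)\big)\setminus\bigcup_{w\text{ earlier seed}}\Gamma(w).$$
These sets are pairwise disjoint, because $W_w\subset\Gamma(w)$. By Step 1 and (4.1),
$$|W_v|\ge d-\sum_{j=1}^2\#\{\text{earlier seeds }w:\ |v_j-w_j|\le c\}.\tag{4.2}$$

**Step 3: a linked family of seeds.** Call two seeds $v,w$ *linked* if $|v_j-w_j|\le c$ for some $j\in\{1,2\}$.

A seed $v$ of height greater than $c$ has all its neighbours in $\Sigma$, and fewer than $r$ of them lie in $A$. So it has a neighbour $z$ that precedes it in $S$, and $z\in\Gamma(w)$ for an earlier seed $w$. The site $z$ agrees with $w$ in a horizontal coordinate, so $v$ and $w$ are linked. Also $w_3\ge z_3-c\ge v_3-2c$.

Since $v^*\in\Gamma(w)$ for some seed $w$, there is a seed of height greater than $K/2-2c$. Starting there and iterating, we obtain a chain of at least $M$ distinct seeds, each linked to the next.

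Now add the seeds in order, and stop when the graph of links first has a component $T$ with at least $M$ seeds. The seeds linked to a given seed fall into four groups, each pairwise linked. So a new seed merges at most four components, and $M\le|T|\le4M$. If $v\in T$, then every earlier seed linked to $v$ is in $T$.

**Step 4: the multigraph.** For $j=1,2$, split the set $\{v_j:v\in T\}$ into classes by cutting it at every gap greater than $c$. Form a bipartite multigraph whose vertices are these classes, and in which each $v\in T$ is an edge joining the classes of $v_1$ and $v_2$. Linked seeds share an endpoint, so this multigraph is connected.

Insert its edges in the order of $S$. If some vertex reaches degree $\kappa$, stop at the first such moment, and let $G$ be the current component of that vertex. Otherwise let $G$ be the whole multigraph. In both cases $G\in\mathcal G$.

If $v$ is an edge of $G$, then every seed counted in the $j$-th term of (4.2) is an earlier edge of $G$ with the same $j$-th endpoint. Summing (4.2) therefore gives
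$$\Big|\bigcup_{v\in E(G)}W_v\Big|\ge de-\sum_x\binom{\deg x}2=\sigma(G).$$
Each class has diameter at most $4Mc$, and $W_v$ lies within distance $c$ of $v$. So any $\sigma(G)$ sites of this union form a witness contained in $A$. ∎

From now on, $\delta$ and $K\ge4c(M+r+2)$ are fixed so that Proposition 4.1 holds in all three directions.

## 5. The lower bound $\Omega(\Psi)$

**Proposition 5.1.** $\log L_c=\Omega(\Psi)$.

### 5.1. Dangerous boxes, and the case $u=0$

Let $\varepsilon>0$ be a small constant, and put
$$n_1=\lceil\varepsilon x_*\rceil,\qquad n_2=\lceil\varepsilon y_*\rceil,\qquad
n_3=\begin{cases}n_2&\text{if }b=c,\\ \lceil p^{-\beta-\delta/2}\rceil&\text{if }b<c.\end{cases}$$
Then $n_1\le n_2\le n_3\le p^{-s-1/2}$. Call the direction $i$ *admissible* if $i\in\{2,3\}$, or if $i=1$ and $u=0$.

Let $R$ be a box with sides $4n_1,4n_2,4n_3$. Cut its first $K\lfloor n_i/K\rfloor$ layers in direction $i$ into $\lfloor n_i/K\rfloor$ plates. These are breached independently. For admissible $i$, Proposition 4.1 applies to them. By (1.3), for small $\varepsilon$ each is breached with probability at most $\pi_i$, where:

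* if $a_i<c$, then $\lambda=0$ and we take $\pi_i=p^{\delta/2}$;
* if $a_i=c=b$, then $\lambda\le C\varepsilon$ and we take $\pi_i=1/2$;
* if $a_i=c>b$, then $i=3$, $\lambda\le C\varepsilon\ell$, and we take $\pi_3=1-p^{\delta/4}$.

Comparing with the table, we find that $n_i\log(1/\pi_i)\ge\varepsilon\Psi/C$ for every admissible $i$.

Put $N_0=0$ if $u=0$, and $N_0=\lfloor p^{-u-1/3}\rfloor$ if $u>0$. Call $R$ *dangerous* if, for some admissible $i$, all but at most $N_0$ of these $i$-plates are breached. Since $\beta\ge u+1/2$, we have $N_0\ell=o(\Psi)$, and $N_0=o(n_i)$ for admissible $i$. Hence
$$\mathbb P(R\text{ is dangerous})\le\sum_{i\text{ admissible}} n_i^{N_0}\,\pi_i^{\lfloor n_i/K\rfloor-N_0}\le e^{-\varepsilon\Psi/C}.\tag{5.1}$$

For a nonempty set $S'\subset[L]^3$, let $R(S')$ be the box with sides $4n_1,4n_2,4n_3$ whose least corner is the coordinatewise minimum of $S'$. There are at most $L^3$ such boxes.

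Suppose that $u=0$ and $\mathcal E_L$ holds. Lemma 3.2 gives a connected supported set $S'\subset R(S')$ with $\operatorname{ext}_i(S')\ge n_i$ for some $i$. It meets the core of each of the $i$-plates of $R(S')$, so all of them are breached. By (5.1), $\mathbb P(\mathcal E_L)\le L^3e^{-\varepsilon\Psi/C}$. Lemma 3.3 now proves Proposition 5.1 for $u=0$.

### 5.2. Good plates

For the rest of Section 5 assume $u>0$. A thin path can breach a $1$-plate with probability $p^{O(1)}$, which is far larger than $e^{-\psi_1}$. We therefore allow breaches of $1$-plates, but control their total size.

Put $D=p^{-u-1/16}$. Let $Q$ be a $1$-plate in a slab $\Sigma$, with both sides equal to $40n_3+1$. Call $Q$ *good* if every $\Sigma$-supported set $S\subset Q$ satisfies the following.

* **(G1)** Every component of $S$ has $\operatorname{ext}_2<D$ and $\operatorname{ext}_3<D$.
* **(G2)** For $i=2,3$, the sites of $S$ in the core have at most $p^{-u-1/4}$ distinct $i$-th coordinates.

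This event depends only on $A\cap\Sigma$.

**Lemma 5.2.** $\mathbb P(Q\text{ is not good})\le e^{-\psi_1/C}$.

*Proof.* **Condition (G1).** Let $\eta>0$ be a small constant. Put $(t_2,t_3)=(\eta p^{-u},\eta p^{-u})$ if $b=c$, and $(t_2,t_3)=(\eta\ell p^{-u},D)$ if $b<c$.

If (G1) fails, Lemma 3.2 with $t_1=\infty$ gives a connected $\Sigma$-supported subset of $Q$ with $\operatorname{ext}_j\le3t_j$ for $j=2,3$, and with $\operatorname{ext}_2\ge t_2$ or $\operatorname{ext}_3\ge t_3$. Fix its least second and third coordinates. There are $p^{-O(1)}$ choices.

If $\operatorname{ext}_3\ge t_3$, the set meets $\lfloor t_3/2c\rfloor$ specified disjoint regions $B=\Sigma\cap\{v_3\in I\}$ with $|I|=2c$. By Lemma 3.1, each contains a site with at least $r-a-c=u$ neighbours in $A\cap B$. This site has at most $Ct_2$ possible positions. If $\operatorname{ext}_2\ge t_2$, the same holds with the two directions exchanged and $m$ in place of $u$. By (3.1) and independence, these two events have probabilities at most
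$$\big(1-e^{-Ct_2p^u}\big)^{\lfloor t_3/2c\rfloor}\qquad\text{and}\qquad(Ct_3p^m)^{\lfloor t_2/2c\rfloor}.$$

If $b=c$, then $m=u$, and both are at most $(C\eta)^{\lfloor\eta p^{-u}/2c\rfloor}$. If $b<c$, then $m\ge u+1$. The first is then at most $\exp(-p^{C\eta}D/C)$, and the second is at most $\exp(-\eta p^{-u}\ell^2/C)$. Fixing $\eta$ small, we see that (G1) fails with probability at most $e^{-\psi_1/C}$.

**Condition (G2).** Put $D'=p^{-u+1/16}$ and $J=16r$. A *knot* is a subset of $\Sigma$, lying within distance $c$ of $Q$, of one of two kinds.

* It consists of $r$ sites at mutual distances at most $K+2c(J+1)$.
* It is a disjoint union of $J$ sets, each consisting of $u$ neighbours of some site. Moreover, one of its extents $\operatorname{ext}_2,\operatorname{ext}_3$ is at most $2cJ$, and the other is at most $4D'$.

Since $r\ge2\beta+1$,
$$\sum_{W\text{ knot}}p^{|W|}\le Cn_3^2\big(p^r+(D'p^u)^J\big)\le Cp^{1-\delta}\le e^{-1}.$$
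So $A$ contains $\lceil D\rceil$ pairwise disjoint knots with probability at most $e^{-D}\le e^{-\psi_1}$. Assume that it does not, and that (G1) holds for every $\Sigma$-supported subset of $Q$. We deduce (G2).

Let $S\subset Q$ be $\Sigma$-supported. Let $S'$ be a component of $S$ that meets the core, and put $t=t(S')=\max(\operatorname{ext}_2S',\operatorname{ext}_3S')<D$. We claim that the neighbours of $S'$ in $A$ contain at least $(t+1)p^{1/8}/C$ disjoint knots.

Suppose first that $t\ge2cJ$. Put $t'=\min(t,D')\ge tp^{1/8}$, and apply Lemma 3.2 to $S'$ with thresholds $(\infty,t',t')$. The resulting set has extents at most $3D'$ in directions $2$ and $3$. In one of these directions it crosses $\lfloor t'/2c\rfloor$ consecutive intervals of $2c$ integers. By Lemma 3.1, and since $m\ge u$, each interval supplies $u$ sites of $A\cap\Sigma$ that have their coordinate in that interval and neighbour a single site of the set. Grouping $J$ consecutive intervals at a time gives $\lfloor t'/(2cJ)\rfloor\ge t'/(4cJ)$ disjoint knots.

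Now suppose that $t<2cJ$. It suffices to find $r$ neighbours of $S'$ in $A\cap\Sigma$, since these form a knot of the first kind. If the first site of $S'$ has no neighbour outside $\Sigma$, it supplies them. Otherwise $S'$ extends from the outer $c$ layers of $\Sigma$ to the core. By the choice of $K$, its $1$-range contains $r$ disjoint intervals of $2c$ integers. By Lemma 3.1, each supplies at least $r-a\ge1$ such neighbours. This proves the claim.

Different components have no common neighbour, so their knots are disjoint. Summing over the components that meet the core gives
$$\sum_{S'}(t(S')+1)\le CDp^{-1/8}\le p^{-u-1/4},$$
which implies (G2). ∎

### 5.3. Walls, and the case $u>0$

Partition $\mathbb Z^3$ into $1$-slabs, which we call *standard*. Group them into *windows* of $\lceil n_1/K\rceil$ consecutive slabs. A *tile* is an $\ell^\infty$-ball $T\subset\mathbb Z^2$ of radius $10n_3$ with centre in $10n_3\mathbb Z^2$. Let $T^+$ be the concentric ball of radius $20n_3$.

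There are at most $9L^3$ pairs consisting of a window and a tile $T$ such that the window meets $[L]^3\cap(\mathbb Z\times T)$. Let $\mathcal H$ be the event that, for every such pair, the window contains a standard slab $\Sigma$ for which $\Sigma\cap(\mathbb Z\times T^+)$ is good. By Lemma 5.2 and independence,
$$\mathbb P(\mathcal H^c)\le9L^3e^{-n_1\psi_1/C}\le 9L^3e^{-\varepsilon\Psi/C}.\tag{5.2}$$
On $\mathcal H$, choose exactly one such slab for each pair. Call the intersection of its core with $\mathbb Z\times T$ a *wall*. Let $V$ be the union of the walls.

We show that on $\mathcal H\cap\mathcal E_L$ some box $R(S')$ is dangerous. Together with (5.1), (5.2) and Lemma 3.3, this proves Proposition 5.1.

Let $S$ be the supported set given by $\mathcal E_L$, and let $S_t$ consist of its first $t$ sites. Let $\tau$ be the first $t$ for which $S_t\setminus V$ has a component with $\operatorname{ext}_2\ge n_2$ or $\operatorname{ext}_3\ge n_3$. Put $\tau=\infty$ if there is no such $t$.

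**Claim.** *Let $\Sigma$ be a standard slab and $t\le|S|$. In directions $2$ and $3$, the components of $S_t\cap\Sigma$ have extents at most $3n_3$ if $t\le\tau$, and less than $n_3$ if $t<\tau$.*

We use induction on $t$. The first bound at time $t$ follows from the second at time $t-1$, by Lemma 3.2. Now let $t<\tau$. A component that meets a wall lies in the corresponding good plate, by the first bound. It is $\Sigma$-supported, so by (G1) its extents are less than $D<n_3$. A component that meets no wall is a connected subset of $S_t\setminus V$, so its extents are less than $n_3$ by the definition of $\tau$. This proves the claim.

A line parallel to $e_3$ lies in a single standard slab. So the claim and the definition of $\mathcal E_L$ imply that $\tau<\infty$. Let $S'$ be the component of $S_\tau\setminus V$ that reaches a threshold. By Lemma 3.2, $\operatorname{ext}_j(S')\le3n_j$ for $j=2,3$. Hence $S'\subset\mathbb Z\times T$ for some tile $T$.

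The $1$-range of $S'$ cannot contain the $1$-range of a whole window, since $S'$ would then meet the wall belonging to that window and $T$. So $\operatorname{ext}_1(S')\le2(n_1+K)\le3n_1$, and $S'\subset R:=R(S')$.

Let $E$ be the set of sites of $S_\tau\cap V$ within distance $c$ of $R$. At most $C$ walls come within distance $c$ of $R$, because we chose one wall per pair. Consider one of them, in a slab $\Sigma$. By the claim, the union of the components of $S_\tau\cap\Sigma$ that meet this wall is a $\Sigma$-supported subset of its good plate. So (G2) shows that, for $i=2,3$, the set $E$ has at most $Cp^{-u-1/4}\le N_0$ distinct $i$-th coordinates.

Any neighbour of a site $v\in S'$ that precedes $v$ in $S$ lies in $S'\cup E$. Thus $S'$ is $(\mathbb Z^3\setminus E)$-supported. Choose $i\in\{2,3\}$ with $\operatorname{ext}_i(S')\ge n_i$. Then $S'$ meets the core of each of the $\lfloor n_i/K\rfloor$ $i$-plates of $R$. All but at most $N_0$ of these plates lie in slabs disjoint from $E$, and each such plate is breached. So $R$ is dangerous. This completes the proof of Proposition 5.1. ∎

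## 6. The lower bound $\Omega(\Xi)$

**Proposition 6.1.** *If $m\ge1$, then $\log L_c=\Omega(\Xi)$.*

*Proof.* Let $\varepsilon>0$ be a small constant, and put
$$
(h,z_0)=\begin{cases}
(p^{-m-1/4},\ \varepsilon\ell p^{-m})&\text{if }m<s,\\
(\varepsilon p^{-s},\ \varepsilon p^{-s})&\text{if }m=s,\\
(\varepsilon\ell p^{-s},\ p^{-s-1/2})&\text{if }m>s.
\end{cases}
$$
The *shadow* of a set is its projection on the first two coordinates. Its *area* is the size of its shadow.

On $\mathcal E_L$, take the shortest initial segment of the supported set that has a component $S'$ with area at least $h$ or with $\operatorname{ext}_3\ge z_0$. One new site merges at most $C$ components. So $S'$ has area at most $Ch$, and $\operatorname{ext}_3(S')\le3z_0$ by Lemma 3.2.

Fix a site $v^0$ of $S'$ with least third coordinate. There are at most $L^3$ choices. Then $S'\subset\mathbb Z^2\times I$, where $I=[v^0_3,v^0_3+3z_0]$. By Lemma 3.3, it suffices to show that, for fixed $v^0$, each of the two alternatives has probability $e^{-\Omega(\Xi)}$.

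We will tile $\mathbb Z^2$ by squares of some side $g\ge2c$. Two squares are *adjacent* if they share a side or a corner. The squares that meet the shadow of $S'$ form a connected family. There are at most $C^N$ connected families of at most $N$ squares containing a given square.

**Alternative 1: $\operatorname{ext}_3(S')\ge z_0$.** Take $g=\lceil p^{-1/3}\rceil$ if $m<s$, and $g=2c$ otherwise. A walk around a spanning tree of the shadow has at most $Ch$ steps, each of length at most $2c$. Any $\lfloor g/2c\rfloor$ consecutive steps meet at most nine squares. As $h\ge g$, the shadow meets at most $Ch/g$ squares. Their union $H$ has at most $Chg$ sites, and there are at most $e^{Ch/g}$ choices for $H$.

The set $S'$ crosses $\lfloor z_0/2c\rfloor$ specified disjoint intervals $I'$ of $2c$ integers in direction $3$. By Lemma 3.1, for each of them some site of $H\times I'$ has at least $s$ neighbours in $A\cap(\mathbb Z^2\times I')$. By (3.1) and independence, this alternative has probability at most
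$$e^{Ch/g}\big(1-e^{-Chgp^s}\big)^{\lfloor z_0/2c\rfloor}.$$

* If $m<s$, then $h/g\le p^{-m}$ and $hgp^s\le Cp^{5/12}$. The bound is at most $e^{-z_0\ell/C}$.
* If $m=s$, the bound is at most $e^{Ch}(C\varepsilon)^{\lfloor h/2c\rfloor}\le e^{-h}$ for small $\varepsilon$.
* If $m>s$, the bound is at most $\exp(Ch-p^{C\varepsilon}z_0/C)\le\exp(-p^{-s-1/4})$ for small $\varepsilon$.

Each of these is $e^{-\Omega(\Xi)}$.

**Alternative 2: the area is at least $h$.** Now take $g=\lceil p^{-1/10}\rceil$ if $m<s$, and $g=2c$ otherwise. For a square $B$, let $B^+$ be the union of $B$ and its eight adjacent squares. We will define an event "$B$ is *open*" that depends only on $A\cap(B^+\times\mathbb Z)$, in such a way that every square meeting the shadow of $S'$ is open.

Among any $N$ squares, there are at least $N/9$ whose sets $B^+$ are pairwise disjoint. So if each square is open with probability at most $\omega$, then this alternative has probability at most
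$$(C\omega^{1/9})^{\lceil h/g^2\rceil}.\tag{6.1}$$

*Suppose $m\ge s$.* Call $B$ open if some site of $B\times I$ has at least $m$ neighbours in $A\cap(B\times\mathbb Z)$. By Lemma 3.1, every square meeting the shadow is open. By (3.1), we may take $\omega=C\varepsilon$ if $m=s$, and $\omega=Cp^{1/2}$ if $m>s$. For small $\varepsilon$, (6.1) is at most $e^{-h/C}$ in the first case and $e^{-h\ell/C}$ in the second. Both are $e^{-\Omega(\Xi)}$.

*Suppose $m<s$.* For $1\le j\le\lfloor g/2c\rfloor$, let $B_j\subset B^+$ be the square obtained by enlarging $B$ by $2cj$ on every side. Let $Z_j$ be the union of the four $2c\times2c$ corner squares of $B_j$. The sets $Z_j$ are pairwise disjoint. Call $B$ open if at least one of the following holds:

1. some site of $B^+\times I$ has at least $m+1$ neighbours in $A\cap(B^+\times\mathbb Z)$;
2. for every $j$, some site of $Z_j\times I$ has at least $m$ neighbours in $A\cap(Z_j\times\mathbb Z)$.

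Suppose that the shadow meets $B$ and that condition 1 fails. Fix $j$, and let $v$ be the first site of $S'$ in $B_j\times\mathbb Z$. If $v$ had neighbours outside $B_j\times\mathbb Z$ along at most one axis, it would have at least $r-b\ge m+1$ neighbours in $A\cap(B_j\times\mathbb Z)$. This is excluded, so $v$ projects into a $c\times c$ corner of $B_j$. By Lemma 3.1, it has at least $m$ neighbours in $A\cap(B_j\times\mathbb Z)$, and they all lie in $Z_j\times\mathbb Z$. Thus condition 2 holds, and $B$ is open.

By (3.1) and independence, for small $\varepsilon$,
$$\mathbb P(B\text{ is open})\le Cg^2z_0p^{m+1}+(1-p^{C\varepsilon})^{\lfloor g/2c\rfloor}\le p^{1/2}.$$
Since $h/g^2\ge p^{-m-1/20}/C$, the bound (6.1) is at most $e^{-\Xi}$. ∎

Propositions 2.3, 5.1 and 6.1 give $\log L_c=\Theta(\Psi+\Xi)$, which is Theorem 1. ∎
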